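\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hO}{$(\mathcal{O})$}
\newcommand{\hM}{$(\mathcal{M})$}
\newcommand{\hA}{$(\mathcal{A})$}
\newcommand{\hF}{$(\mathcal{F})$}
\newcommand{\hFl}{$(\mathcal{F}_{\lambda_1})$}
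\newcommand{\hN}{$(\mathcal{N})$}
\newcommand{\hI}[1]{$(\mathcal{I}_{#1})$}

\title{Sharp ranges of exponents in the maximum and antimaximum principles for sublinear perturbations of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sign of solutions of the Dirichlet problem for $-\Delta_p u=\lambda m|u|^{p-2}u+\eta a|u|^{q-2}u+f$, where $1<q<p$, $\lambda$ is close to the first eigenvalue, and $\eta$ is small. Let $\ph$ be the first eigenfunction. In the resonant case $\intO a\ph^q\,dx=0$, Bobkov and Tanaka proved the antimaximum principle under a Picone-type restriction $q\ge q^*(p)$ and left the maximum principle open. We show that the antimaximum principle holds for all admissible data if and only if $q\notin(2-1/p,\,q^*(p))$, and that the maximum principle holds for all admissible data if and only if $q\le\min\{2-1/p,\,(p+1)/2\}$. For nondegenerate weights, including $m\equiv1$, the antimaximum principle holds for \emph{all} $1<q<p$, and the maximum principle holds exactly when $q\le(p+1)/2$. The boundary point lemma for $\ph$ is not assumed.
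\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This work concerns the sign of weak solutions of the problem
\begin{equation}\label{P}
\tag{$\mathcal{P}$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda\,m(x)|u|^{p-2}u+\eta\,a(x)|u|^{q-2}u+f(x)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $1<q<p<\infty$, $\lambda,\eta\in\R$, and $\Omega\subset\R^N$, $N\ge1$, is a bounded domain. We adopt the setting of Bobkov and Tanaka \cite{BT}. The following three assumptions are in force throughout:
\begin{itemize}[leftmargin=3.5em]
\item[\hO] $\Omega$ has a $C^{1,1}$ boundary if $N\ge2$.
\item[\hM] $m\in L^\gamma(\Omega)$ with $\gamma>N$, and $m_+\not\equiv0$.
\item[\hA] $a\in L^\gamma(\Omega)$ with $\gamma>N$, and $a\not\equiv0$.
\end{itemize}
The first eigenvalue
$$
\lambda_1=\min\Big\{\intO|\nabla u|^p\,dx:\ u\in\W(\Omega),\ \intO m|u|^p\,dx=1\Big\}
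$$
is simple: its only minimizers are $\pm\ph$, where $\ph>0$ in $\Omega$ and $\ph\in C^1(\overline\Omega)$, see \cite{BT,Cuesta}. Note the normalization $\intO m\ph^p\,dx=1$. The assumptions on the source are:
\begin{itemize}[leftmargin=3.5em]
\item[\hF] $f\in L^\gamma(\Omega)$ with $\gamma>N$, and $f\not\equiv0$.
\item[\hFl] $\intO f\ph\,dx>0$, and \eqref{P} has no solution for $(\lambda,\eta)=(\lambda_1,0)$.
\end{itemize}
Every nonnegative $f$ satisfying \hF{} also satisfies \hFl, see \cite[Corollary~2.19]{BT}.

Let $\nu$ be the outer unit normal to $\partial\Omega$. We say that the \emph{antimaximum principle} (AMP) holds if, for some $\delta>0$, all solutions of \eqref{P} satisfy
$$
u<0\ \text{ in }\Omega,\quad \partial u/\partial\nu>0\ \text{ on }\partial\Omega
\qquad\text{whenever }\lambda\in(\lambda_1,\lambda_1+\delta),\ \eta\in[0,\delta).
$$
The \emph{maximum principle} (MP) holds if, for some $\delta>0$, all solutions satisfy
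$$
u>0\ \text{ in }\Omega,\quad \partial u/\partial\nu<0\ \text{ on }\partial\Omega
\qquad\text{whenever }\lambda\in(\lambda_1-\delta,\lambda_1),\ \eta\in(-\delta,0].
$$
For small $\delta$, solutions exist in both regions by \cite[Theorem~2.20]{BT}.

\subsection{Unperturbed and nonresonant cases}

For $\eta=0$, the AMP is due to Cl\'ement and Peletier \cite{CP} when $p=2$, and to Fleckinger, Gossez, Tak\'a\v{c} and de Th\'elin \cite{FGTT} when $p>1$. Indefinite weights are treated in \cite{AG,GGP}, and Sweers \cite{Sweers} showed that $\gamma=N$ is not sufficient. Recent refinements for $\eta=0$ and $m\equiv1$, including the asymptotics of solutions as $\lambda\searrow\lambda_1$, can be found in \cite{B1}.

The perturbed problem was studied in \cite{BT} under \hF, \hFl{} and the additional hypothesis
\begin{equation}\label{Hopf}
\partial\ph/\partial\nu<0\quad\text{on }\partial\Omega.
\end{equation}
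Under these assumptions, both principles hold if $\intO a\ph^q\,dx>0$, see \cite[Theorems~2.1 and~2.2\,(I)]{BT}.

\subsection{Resonant case}\label{sec:res}

The borderline situation is
\begin{equation}\label{res}
\intO a\ph^q\,dx=0.
\end{equation}
Here \cite[Theorem~2.2\,(II)]{BT} gives the AMP under \hF, \hFl, \eqref{Hopf} and the restriction
\begin{equation}\label{Pic}
\Pi(s):=(q-1)s^p+qs^{p-1}-(p-q)s+(q-p+1)\ge0\quad\text{for all }s\ge0,
\end{equation}
which comes from the generalized Picone inequality of \cite{BTpic}. Solving for $q$, we rewrite \eqref{Pic} as
$$
q\ge q^*(p):=\sup_{s\ge0}\frac{s^p+ps+p-1}{(1+s)(1+s^{p-1})}.
$$
Since $p-1\le q^*(p)<p$, only exponents $q$ within distance one of $p$ are covered. Whether the MP holds under \eqref{res} is asked in \cite[Remark~2.3]{BT}, and whether \eqref{Hopf} is automatic is asked in \cite[Remark~2.6]{BT}.

For $f=0$ and $m\equiv1$, the resonance \eqref{res} was investigated in \cite{BTsub} and, in an abstract form, in \cite{B2}. Those works describe the geometry of the energy functional, which changes at $p=2q$, and the multiplicity of its critical points. We are not aware of results on the MP or AMP for \eqref{P} under \eqref{res} beyond those of \cite{BT}.

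\section{Main results}\label{sec:main}

Our aim is to determine the exponents for which the two principles are valid. The answer depends on whether $m$ may degenerate, so we single out the following class of weights:
\begin{itemize}[leftmargin=3.5em]
\item[\hN] $1/m\in L^\infty_{\rm loc}(\Omega)$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $m\in BV_{\rm loc}(\Omega)$;
\item $m>0$ a.e.\ in $\Omega$, and either $N=1$ or $\partial\Omega$ is connected.
\end{enumerate}
\end{itemize}
In any domain, this class contains $m\equiv1$ and all positive locally Lipschitz weights. It also contains sign-changing weights with jumps.

\subsection{AMP}

\begin{theorem}\label{thm:AMP}
Let \hF, \hFl{} hold and $\intO a\ph^q\,dx\ge0$. Then the AMP holds in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\intO a\ph^q\,dx>0$;
\item $q\notin(2-1/p,\,q^*(p))$, which is always true if $p\le2$;
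\item $m$ satisfies \hN, and $1<q<p$ are arbitrary.
\end{enumerate}
\end{theorem}

An interval $(\alpha,\beta)$ with $\alpha\ge\beta$ is understood to be empty. The interval in (ii) is nonempty at least for $p>(3+\sqrt5)/2$. For instance, for $p=3$ its endpoints are $5/3$ and $q^*(3)\approx2.09$. The next theorem shows that every point of this interval is a true exception.

\begin{theorem}\label{thm:sharp}
Let $2-1/p<q<q^*(p)$. In any domain satisfying \hO{} there exist $m\in C(\overline\Omega)$ and $a\in C_0^\infty(\Omega)$ satisfying \hM, \hA, \eqref{res} with the following property. For every $f$ satisfying \hF{} and every $\eta>0$, the problem \eqref{P} has a positive solution for each $\lambda$ in some sequence $\lambda_n\searrow\lambda_1$. In particular, the AMP fails for $f\equiv1$.

If $\Omega$ is a ball, then $m$ can be chosen smooth and nonnegative, and for $N\ge2$ vanishing only at the center.
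\end{theorem}

Thus the requirement $1/m\in L^\infty_{\rm loc}(\Omega)$ in \hN{} cannot be dropped even at a single point.

\subsection{MP}

For the MP we obtain a criterion valid for each individual choice of the data. Let
$$
\Z=\{\psi\in C^1(\Omega):\ \|\psi\|_\Z:=\|\psi\|_\infty+\|\ph\nabla\psi\|_\infty<\infty\},
$$
and for $\psi\in\Z$ put
$$
\ell(\psi)=\intO a\ph^q\psi\,dx,\qquad
Q(\psi)=\intO\big(|\nabla\ph|+\ph|\nabla\psi|\big)^{p-2}\ph^2|\nabla\psi|^2\,dx,
$$
where the last integrand is zero wherever $\nabla\psi=0$. Note that \eqref{res} means $\ell(1)=0$. For $\theta>0$, consider the property
\begin{itemize}[leftmargin=3.5em]
\item[\hI{\theta}] There is $C>0$ such that $|\ell(\psi)|\le C\,Q(\psi)^\theta$ whenever $\|\psi\|_\Z\le1$.
\end{itemize}
As $Q$ is bounded on the unit ball of $\Z$, this property becomes stronger when $\theta$ grows. It is akin to the improved Poincar\'e inequality of \cite{FT} and to \cite[Assumption~2.2]{B2}.

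\begin{theorem}\label{thm:MP}
Let \hF, \hFl{} hold. If $\intO a\ph^q\,dx>0$, then the MP holds. Under \eqref{res}, the MP holds if and only if \hI{\theta} is satisfied with $\theta=\frac{q-1}{p-1}$. If it is not satisfied, then for every $\eta\ne0$ the problem \eqref{P} has a negative solution for each $\lambda$ in some sequence $\lambda_n\nearrow\lambda_1$.
\end{theorem}

\begin{corollary}\label{cor:MP}
Let \hF, \hFl, \eqref{res} hold, and set $q_*(p)=\min\{2-1/p,\,(p+1)/2\}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $q\le q_*(p)$, then the MP holds.
\item If $q>(p+1)/2$, and either $p\ge2$ or $m\ne0$ a.e.\ in $\Omega$, then the MP fails.
\item If $m$ satisfies \hN, then the MP holds if and only if $q\le(p+1)/2$.
\end{enumerate}
Moreover, if $q>q_*(p)$, then in any domain satisfying \hO{} there are $m$ and $a$ satisfying \hM, \hA, \eqref{res} for which the MP fails for every admissible $f$.
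\end{corollary}

\begin{remark}
Under \eqref{res}, our assumptions are invariant under $a\mapsto-a$. Hence the positive results are then valid for all $|\eta|<\delta$. If $\intO a\ph^q\,dx<0$, then both principles fail, see Remark~\ref{rem:neg}. We do not know whether the alternatives (a), (b) can be omitted from \hN.
\end{remark}

Section~\ref{sec:aux} contains an integral identity for solutions of constant sign, sufficient conditions for \hI{\theta}, and a variational method of producing solutions of the ``wrong'' sign. Theorems~\ref{thm:AMP}, \ref{thm:MP} and Corollary~\ref{cor:MP} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:counter}. In Appendix~\ref{sec:hopf} we verify that \eqref{Hopf} always holds.

\section{Auxiliary results}\label{sec:aux}

The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means comparability up to such constants. By Proposition~\ref{prop:hopf}, we have $\ph\asymp\mathrm{dist}(\cdot,\partial\Omega)$ in $\Omega$ and $|\nabla\ph|\ge c$ near $\partial\Omega$.

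\subsection{Convergences}

We use the following compactness statement.

\begin{lemma}[{\cite[Lemmas~3.4--3.6]{BT}}]\label{lem:conv}
Let \hF{} hold, let $\lambda_n\to\lambda_1$ and $\eta_n\to\eta\in\R$, and let $u_n$ solve \eqref{P} with the parameters $\lambda_n,\eta_n$. If $\|\nabla u_n\|_p\to\infty$, then, along a subsequence and with a fixed sign,
$$
u_n=\pm t_nv_n,\qquad t_n\to\infty,\qquad v_n\to\ph\ \text{ in }C^1(\overline\Omega).
$$
If $\eta=0$ and \hFl{} holds, then necessarily $\|\nabla u_n\|_p\to\infty$.
\end{lemma}

In this situation $v_n>0$ in $\Omega$ and $\partial v_n/\partial\nu<0$ on $\partial\Omega$ for large $n$. Moreover,
\begin{equation}\label{zconv}
z_n:=v_n/\ph\quad\text{satisfies}\quad\|z_n-1\|_\Z\to0,
\end{equation}
because $|v_n-\ph|\le o(1)\,\mathrm{dist}(\cdot,\partial\Omega)$ and $\ph\nabla z_n=\nabla v_n-z_n\nabla\ph$.

\subsection{An identity of Picone type}

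For $X,Y\in\R^N$, let $\sA(X)=|X|^{p-2}X$ and
$$
\sB(X,Y)=|X|^p-|Y|^p-p\,\sA(Y)\cdot(X-Y),\qquad
\sM(X,Y)=(\sA(Y)-\sA(X))\cdot(Y-X).
$$
Then $\sB(X,Y)+\sB(Y,X)=p\,\sM(X,Y)$, and we have the standard estimates
\begin{equation}\label{equiv}
\sB(X,Y)\asymp\sB(Y,X)\asymp\sM(X,Y)\asymp(|X|+|Y-X|)^{p-2}|Y-X|^2.
\end{equation}
Given $z\in\Z$ with $\inf z>0$, we always write
$$
X=\nabla\ph,\qquad D=\ph\nabla\log z,\qquad Y=X+D,
$$
so that $\nabla(\ph z)=zY$. The integral of each expression in \eqref{equiv} is then comparable to $Q(\log z)$. Finally, let
$$
H(u)=\intO|\nabla u|^p\,dx-\lambda_1\intO m|u|^p\,dx.
$$

\begin{lemma}\label{lem:id}
Let $z\in\Z$ and $\inf z>0$. Then
\begin{equation}\label{H}
H(\ph z)=\intO z^p\,\sB(Y,X)\,dx.
\end{equation}
Suppose also that $\pm t\ph z$ solves \eqref{P} for some $t>0$, and set
\begin{equation}\label{param}
\mu=\lambda-\lambda_1,\qquad\eps=\eta t^{q-p},\qquad\sigma=\pm t^{1-p}.
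\end{equation}
Then, for all $\psi\in\Z$,
\begin{multline}\label{id}
\intO(\sA(Y)-\sA(X))\cdot\ph\nabla\psi\,dx-\intO\sB(X,Y)\,\psi\,dx\\
=\mu\intO m\ph^p\psi\,dx+\eps\,\ell(z^{q-p}\psi)+\sigma\intO f\ph z^{1-p}\psi\,dx.
\end{multline}
\end{lemma}

\begin{proof}
For $\psi\in\Z$, the function $\ph\psi$ has a bounded gradient and vanishes continuously on $\partial\Omega$. Hence $\ph\psi\in\W(\Omega)$ and
\begin{equation}\label{eig}
\intO\big(|X|^p\psi+\sA(X)\cdot\ph\nabla\psi\big)\,dx=\lambda_1\intO m\ph^p\psi\,dx.
\end{equation}
The choice $\psi=z^p$ gives \eqref{H}. Next, $v=\ph z$ solves $-\Delta_pv=\lambda mv^{p-1}+\eps av^{q-1}+\sigma f$. We test this equation with $\ph z^{1-p}\psi$ and observe that
$$
\sA(\nabla v)\cdot\nabla(\ph z^{1-p}\psi)=\sA(Y)\cdot\ph\nabla\psi+\big(|Y|^p-p\,\sA(Y)\cdot D\big)\psi.
$$
The expression in parentheses equals $|X|^p-\sB(X,Y)$. Subtracting \eqref{eig}, we get \eqref{id}.
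\end{proof}

The choice $\psi=1$ in \eqref{id} corresponds to the Picone identity \cite{AH}, and $\psi=z^{p-q}$ corresponds to the test functions used in \cite[Theorem~2.2\,(II)]{BT}.

\subsection{Weighted inequalities}

We recall from \cite{BS} that, for a bounded Lipschitz domain $U$ and $1\le r<\infty$,
\begin{equation}\label{BS}
\|\psi-\psi_U\|_{L^r(U)}\le C\,\|\mathrm{dist}(\cdot,\partial U)\nabla\psi\|_{L^r(U)},\qquad\psi\in C^1(U)\cap L^r(U),
\end{equation}
where $\psi_U$ is the mean value of $\psi$ over $U$.

\begin{lemma}\label{lem:I}
Let \eqref{res} hold. Then \hI{\theta} is satisfied with $\theta=1/\max\{p,2\}$. Under \hN, it is satisfied with $\theta=1/2$.
\end{lemma}

\begin{proof}
Let $\|\psi\|_\Z\le1$ and $w=\psi-\psi_\Omega$. We use the embedding $W_0^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$ (with $L^\infty$ if $N=1$) and \eqref{BS} with $r=1$ to obtain
\begin{equation}\label{L1}
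|\ell(\psi)|=|\ell(w)|\le C\|a\|_N\|\nabla(\ph w)\|_1\le C\big(\|w\|_1+\|\ph\nabla\psi\|_1\big)\le C\|\ph\nabla\psi\|_1.
\end{equation}
Since $Q(\psi)\ge c\intO|\ph\nabla\psi|^{\max\{p,2\}}\,dx$, the first assertion follows.

It remains to consider $p>2$ under \hN. Put $V=\sA(X)$ and $g=\lambda_1m\ph^{p-1}$. Then $-\operatorname{div}V=g$, and $|g|$ is bounded away from zero on compact subsets of $\Omega$.

\emph{Case} (a). By \eqref{L1} and the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{DS}
|X|^{2-p}\in L^1(\Omega).
\end{equation}
Estimates of this kind go back to Damascelli and Sciunzi \cite{DS}. In our setting one can argue as follows. Let $0\le\zeta\in C_0^\infty(\Omega)$ and $\kappa\in(0,1)$, let $\delta_h$ be the difference quotient in a coordinate direction $e_i$, and set
$$
\omega_h=(\kappa+|X|+|X(\cdot+he_i)|)^{p-2}.
$$
Then $\omega_h\le C$ and $|\delta_hV|^2\le C\omega_h\,\delta_hV\cdot\delta_hX$. We test $-\operatorname{div}\delta_hV=\delta_hg$ with $\zeta^2\delta_h\ph$. Since $\delta_h\ph$ is bounded and $g\in BV_{\rm loc}(\Omega)$, we get
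$$
\intO\zeta^2\frac{|\delta_hV|^2}{\omega_h}\,dx
\le C+C\intO\zeta|\nabla\zeta||\delta_hV|\,dx
\le C+\frac12\intO\zeta^2\frac{|\delta_hV|^2}{\omega_h}\,dx,
$$
with $C$ independent of $\kappa$ and of small $h$. Thus $V\in W^{1,2}_{\rm loc}(\Omega;\R^N)$, and weak lower semicontinuity yields $\intO\zeta^2|\nabla V|^2(\kappa+2|X|)^{2-p}\,dx\le C$. On the support of $\zeta$ we have $|\nabla V|\ge c|g|\ge c$. Letting $\kappa\to0$ and recalling that $|X|\ge c$ near $\partial\Omega$, we obtain \eqref{DS}.

\emph{Case} (b). If $N=1$, then $V$ is strictly decreasing and $|V(x)|\ge c|x-x_0|$, where $x_0$ is its only zero. Hence $|X|^{2-p}=|V|^{-(p-2)/(p-1)}$ again satisfies \eqref{DS}.

For $N\ge2$ we argue in the spirit of \cite{Takac}. For small $\rho>0$, the set $U=\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)<\rho\}$ is a connected Lipschitz domain on which $|X|\ge c$. By \eqref{BS}, the function $w=\psi-\psi_U$ satisfies $\|w\|_{L^2(U)}^2\le CQ(\psi)$. Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $\Omega\setminus U$. Then
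$$
c\|\zeta w\|_2^2\le\intO g(\zeta w)^2\,dx=2\intO\zeta w\,V\cdot(\zeta\nabla\psi+w\nabla\zeta)\,dx\le C\|\zeta w\|_2\,Q(\psi)^{1/2},
$$
where we used $|V|^2\le C|X|^{p-2}$ and $|\zeta|\le C\ph$. Therefore $\|w\|_2\le CQ(\psi)^{1/2}$. Since $a\in L^2(\Omega)$ and $\ell(\psi)=\ell(w)$, the proof is complete.
\end{proof}

\subsection{Reduced energy}

Fix $\eta\in\R$ and $f$ satisfying \hF. Define
\begin{gather*}
J(u)=\frac1pH(u)-\frac\eta q\intO a|u|^q\,dx-\intO fu\,dx,\\
S=\Big\{v\in\W(\Omega):\ \intO m|v|^p\,dx=1,\ \intO m\ph^{p-1}v\,dx\ge0\Big\},\qquad
j_\pm(t)=\inf_{v\in S}J(\pm tv),\quad t\ge1.
\end{gather*}

\begin{lemma}\label{lem:j}
The infimum $j_\pm(t)$ is attained, and any minimizers $v_t$ converge to $\ph$ in $C^1(\overline\Omega)$ as $t\to\infty$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item If there is no half-line on which $j_+$ is nonincreasing, then \eqref{P} has positive solutions along a sequence $\lambda_n\searrow\lambda_1$.
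\item If there is no half-line on which $j_-$ is nondecreasing, then \eqref{P} has negative solutions along a sequence $\lambda_n\nearrow\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ is sequentially weakly closed, and $H(v)=\|\nabla v\|_p^p-\lambda_1$ on $S$. So the direct method gives a minimizer $v_t$. Comparison with $\ph\in S$ shows that
$$
0\le H(v_t)\le Ct^{q-p}\big(1+\|\nabla v_t\|_p^q\big).
$$
Hence the minimizers are bounded in $\W(\Omega)$ uniformly in $t\ge1$, and $H(v_t)=O(t^{q-p})$. Since $\lambda_1$ is simple and $-\ph\notin S$, we get $v_t\to\ph$ in $\W(\Omega)$.

For large $t$ the inequality constraint in $S$ is therefore inactive. By the Lagrange multiplier rule, $u_t=\pm tv_t$ solves \eqref{P} with some $\lambda=\lambda(t)$, and
\begin{equation}\label{mult}
(\lambda(t)-\lambda_1)\,t^p=\langle J'(u_t),u_t\rangle=O(t^q).
\end{equation}
Thus $\lambda(t)\to\lambda_1$, and Lemma~\ref{lem:conv} upgrades the convergence $v_t\to\ph$ to $C^1(\overline\Omega)$. In particular, $v_t>0$ for large $t$.

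The boundedness of the minimizers implies that $j_\pm$ is locally Lipschitz. The function $s\mapsto J(\pm sv_t)-j_\pm(s)$ is minimal at $s=t$. So, at every large $t$ where $j_\pm$ is differentiable, \eqref{mult} gives
$$
j_\pm'(t)=(\lambda(t)-\lambda_1)\,t^{p-1}.
$$
In (i) there are arbitrarily large $t$ with $j_+'(t)>0$, and in (ii) there are arbitrarily large $t$ with $j_-'(t)<0$. Both assertions follow.
\end{proof}

\begin{remark}\label{rem:neg}
Let $\intO a\ph^q\,dx<0$. For $\eta>0$ and large $t$ we have $j_+(t)=J(tv_t)\ge ct^q-Ct\to\infty$. For $\eta<0$ we have $j_-(t)\le J(-t\ph)\to-\infty$. By Lemma~\ref{lem:j}, both the AMP and the MP fail.
\end{remark}

\subsection{Prescribing the first eigenfunction}

We write $B_R$ for the ball of radius $R$ centered at the origin. Recall that $\lambda_1$ is the only positive eigenvalue having a positive eigenfunction \cite[Theorem~3.2]{Cuesta}.

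\begin{lemma}\label{lem:real}
Let $p>2$ and $\overline{B_R}\subset\Omega$, and let $\ph_0\in C^\infty(\overline{B_R})$ be positive. Then there is $m\in C(\overline\Omega)$ satisfying \hM{} for which $\ph=\ph_0$ in $B_R$.
\end{lemma}

\begin{proof}
The first eigenfunction for the weight $1$ has no critical points near $\partial\Omega$, so it is smooth at the interior points close to $\partial\Omega$. A partition of unity gives a function $\ph\in C^\infty(\Omega)\cap C^1(\overline\Omega)$, positive in $\Omega$, which coincides with that eigenfunction near $\partial\Omega$ and with $\ph_0$ in $B_R$. Put
$$
m=-\|\nabla\ph\|_p^{-p}\,\ph^{1-p}\Delta_p\ph.
$$
This function is continuous since $p>2$, and it is a positive constant near $\partial\Omega$. By construction, $\ph$ is a positive eigenfunction with the eigenvalue $\|\nabla\ph\|_p^p$, and $\intO m\ph^p\,dx=1$.
\end{proof}

\section{Proofs of the MP and AMP}\label{sec:proofs}

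In this section, \hF{} and \hFl{} are assumed, and $f_1:=\intO f\ph\,dx>0$. Consider solutions $u_n$ of \eqref{P} with $\lambda_n\to\lambda_1$ and $\eta_n\to0$. By Lemma~\ref{lem:conv} and \eqref{zconv}, along a subsequence,
\begin{equation}\label{seq}
u_n=\pm t_n\ph z_n,\qquad t_n\to\infty,\qquad\|z_n-1\|_\Z\to0.
\end{equation}
Let $D_n,Y_n,\mu_n,\eps_n,\sigma_n$ be the corresponding quantities from Lemma~\ref{lem:id}. Then $D_n\to0$ uniformly, and we put
$$
E_n=\intO\sM(X,Y_n)\,dx\asymp Q(\log z_n).
$$
If the AMP fails, there is such a sequence with $\mu_n>0$ and $\sigma_n>0$. If the MP fails, there is one with $\mu_n<0$ and $\sigma_n<0$.

For fixed $r\neq0$ we have $\ph\nabla(z_n^r)=rz_n^rD_n$ and $\|z_n^r-1\|_\Z\to0$. Consequently, \eqref{res} and \hI{\theta} imply
\begin{equation}\label{lz}
|\ell(z_n^r)|=|\ell(z_n^r-1)|\le CE_n^\theta\quad\text{for large }n.
\end{equation}

\subsection{Two sufficient conditions}

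In the first regime, the perturbation is negligible compared with the source.

\begin{proposition}\label{prop:small}
Let \eqref{res} and \hI{\theta} hold with $\theta=\frac{q-1}{p-1}$. Then $\mu_n/\sigma_n\to-f_1$ for every sequence \eqref{seq}. In particular, both the MP and the AMP hold.
\end{proposition}

\begin{proof}
We have $\frac1{1-\theta}=\frac{p-1}{p-q}$, and \eqref{param} gives
$$
|\eps_n|^{\frac1{1-\theta}}=|\eta_n|^{\frac{p-1}{p-q}}|\sigma_n|=o(|\sigma_n|).
$$
By \eqref{lz} and Young's inequality, for any fixed $\kappa>0$,
\begin{equation}\label{young}
|\eps_n\ell(z_n^{q-p})|+|\eps_n\ell(z_n^q)|\le\kappa E_n+o(|\sigma_n|).
\end{equation}
Taking $\psi=1$ and $\psi=z_n^p$ in \eqref{id}, we obtain
\begin{align}
-\intO\sB(X,Y_n)\,dx&=\mu_n+\eps_n\ell(z_n^{q-p})+(f_1+o(1))\sigma_n,\label{one}\\
\intO z_n^p\,\sB(Y_n,X)\,dx&=(1+o(1))\mu_n+\eps_n\ell(z_n^q)+(f_1+o(1))\sigma_n.\notag
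\end{align}
Both integrals are at least $cE_n$. Choosing $\kappa<c$ in \eqref{young}, we conclude that
$$
\mu_n+f_1\sigma_n\le o(|\sigma_n|)\qquad\text{and}\qquad(1+o(1))\mu_n+f_1\sigma_n\ge-o(|\sigma_n|),
$$
which proves the claim.
\end{proof}

In the second regime the perturbation may dominate, but its second-order effect has the favorable sign. We use the linearization at $\ph$ in a weighted Hilbert space, a tool developed by Tak\'a\v{c} \cite{Takac} for the Fredholm alternative. The main point is that no energy concentrates near the critical set of $\ph$.

\begin{proposition}\label{prop:large}
Let $p>2$ and $q>p/2$, and let \eqref{res} and \hI{1/2} hold. Then the AMP holds.
\end{proposition}

\begin{proof}
Suppose that there is a sequence \eqref{seq} with $\mu_n,\sigma_n>0$. Throughout the proof, $n$ is large.

\emph{Step 1: orders of magnitude.}
Set $\sK_n=\sB(X,Y_n)-(p-q)\sM(X,Y_n)$, so that $|\sK_n|\le C\,\sM(X,Y_n)$. Since $\ell(1)=0$, the choice $\psi=z_n^{p-q}$ in \eqref{id} gives
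\begin{equation}\label{K}
-\intO z_n^{p-q}\sK_n\,dx=(1+o(1))\mu_n+(f_1+o(1))\sigma_n>0.
\end{equation}
Hence $0<\mu_n+\sigma_n\le CE_n$. By \eqref{one} and \eqref{lz}, we also have $cE_n\le|\eps_n\ell(z_n^{q-p})|\le C|\eps_n|E_n^{1/2}$. Thus $\eps_n\ne0$ and
\begin{equation}\label{orders}
\mu_n+\sigma_n+E_n\le C\eps_n^2.
\end{equation}

\emph{Step 2: linearization.}
Let $P(x)$ be the nonnegative square root of the symmetric matrix $\sA'(X(x))$. Then $|P\xi|^2\asymp|X|^{p-2}|\xi|^2$ for $\xi\in\R^N$. Let $\mathcal H$ be the closure of $\{P\ph\nabla\psi:\psi\in\Z\}$ in $L^2(\Omega;\R^N)$, and denote its scalar product by $(\cdot,\cdot)$. Applying \hI{1/2} to $s\psi$ and letting $s\to0$, we get $|\ell(\psi)|\le C\|P\ph\nabla\psi\|_2$. Therefore there is $\Theta\in\mathcal H$ such that
$$
\ell(\psi)=(\Theta,P\ph\nabla\psi)\quad\text{for all }\psi\in\Z.
$$
We have $\Theta\ne0$ because $a\not\equiv0$, and $\Theta=0$ a.e.\ on $\{X=0\}$.

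By \eqref{equiv} and \eqref{orders},
$$
\intO\big(|X|^{p-2}|D_n|^2+|D_n|^p\big)\,dx\le C\eps_n^2.
$$
In particular, $\Theta_n:=PD_n/\eps_n$ is a bounded sequence in $\mathcal H$. The differentiability and homogeneity of $\sA$ give, for each $\kappa>0$,
$$
|\sA(Y_n)-\sA(X)-P^2D_n|\le\kappa|X|^{p-2}|D_n|+C_\kappa|D_n|^{p-1}.
$$
The integral of the right-hand side is at most $C\kappa|\eps_n|+C_\kappa|\eps_n|^{2(p-1)/p}$. Since $p>2$, $\eps_n\to0$ and $\kappa$ is arbitrary, the left-hand side is $o(|\eps_n|)$ in $L^1(\Omega)$. Now fix $\psi\in\Z$ and divide \eqref{id} by $\eps_n$. In view of \eqref{orders}, we obtain $(\Theta_n,P\ph\nabla\psi)\to\ell(\psi)$. Hence $\Theta_n\rightharpoonup\Theta$ in $\mathcal H$.

\emph{Step 3: convergence of the energy.}
Take $\psi=z_n^{p-q}\log z_n$ in \eqref{id}. Then $\psi=o(1)$ and $\ph\nabla\psi=(1+o(1))D_n$ uniformly in $\Omega$. Using \eqref{orders}, we get
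$$
(1+o(1))E_n=\eps_n\ell(\log z_n)+o(\eps_n^2)=\eps_n^2(\Theta,\Theta_n)+o(\eps_n^2).
$$
Consequently,
\begin{equation}\label{energy}
\eps_n^{-2}E_n\to\|\Theta\|_2^2.
\end{equation}

\emph{Step 4: conclusion.}
Fix $\kappa>0$ and let $U=\{|X|>\kappa\}$. By Taylor's formula, uniformly in $U$,
$$
\sM(X,Y_n)=(1+o(1))|PD_n|^2,\qquad\sB(X,Y_n)=\Big(\frac p2+o(1)\Big)|PD_n|^2.
$$
So $\sK_n=(q-\frac p2+o(1))\,\sM(X,Y_n)$ in $U$. Weak lower semicontinuity and then \eqref{energy} yield
$$
\liminf_{n\to\infty}\frac1{\eps_n^2}\int_U\sM(X,Y_n)\,dx\ge\int_U|\Theta|^2\,dx,\qquad
\limsup_{n\to\infty}\frac1{\eps_n^2}\int_{\Omega\setminus U}\sM(X,Y_n)\,dx\le\int_{\Omega\setminus U}|\Theta|^2\,dx.
$$
It follows that
$$
\liminf_{n\to\infty}\frac1{\eps_n^2}\intO z_n^{p-q}\sK_n\,dx\ge\Big(q-\frac p2\Big)\int_U|\Theta|^2\,dx-C\int_{\Omega\setminus U}|\Theta|^2\,dx,
$$
where $C$ depends only on $p$ and $q$. As $\kappa\to0$, the right-hand side tends to $(q-\frac p2)\|\Theta\|_2^2>0$. This contradicts \eqref{K}.
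\end{proof}

\subsection{AMP}

\begin{proof}[Proof of Theorem~\ref{thm:AMP}]
By Proposition~\ref{prop:hopf}, the results of \cite{BT} quoted in Section~\ref{sec:intro} apply. They give (i), as well as the case of \eqref{res} with $q\ge q^*(p)$. From now on we assume \eqref{res} and put $\theta=\frac{q-1}{p-1}$. Observe that
\begin{equation}\label{thresholds}
\theta\le\frac12\iff q\le\frac{p+1}2,\qquad\qquad\theta\le\frac1p\iff q\le2-\frac1p.
\end{equation}

Let $p\le2$. If $q\le(p+1)/2$, we apply Lemma~\ref{lem:I} and Proposition~\ref{prop:small}. If $q\ge(p+1)/2$, then $q-1\ge p-q$, $q-p+1>0$ and $s\le s^p+s^{p-1}$, so \eqref{Pic} holds. Thus the AMP holds for all $q$. We also see that $q^*(p)\le(p+1)/2\le2-1/p$, so the interval in (ii) is empty.

Let $p>2$. If $q\le2-1/p$, then Lemma~\ref{lem:I} and Proposition~\ref{prop:small} apply, which completes (ii). Under \hN, Lemma~\ref{lem:I} gives \hI{1/2}. Then Proposition~\ref{prop:small} covers $q\le(p+1)/2$ and Proposition~\ref{prop:large} covers $q>p/2$. This proves (iii).
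\end{proof}

\subsection{MP}

\begin{proof}[Proof of Theorem~\ref{thm:MP}]
The nonresonant case follows from \cite[Theorem~2.1]{BT} and Proposition~\ref{prop:hopf}. Under \eqref{res}, the sufficiency of \hI{\theta} is Proposition~\ref{prop:small}.

Suppose that \hI{\theta} fails for $\theta=\frac{q-1}{p-1}$, and fix $\eta\ne0$. There are $\psi_n$ with $\|\psi_n\|_\Z\le1$ and $|\ell(\psi_n)|>nQ_n^\theta$, where $Q_n=Q(\psi_n)$. Changing the sign of $\psi_n$ if necessary, we assume that $\eta\,\ell(\psi_n)>0$. Since $\ell(\psi_n)$ is bounded, $Q_n\to0$. Also $Q_n>0$, because $\ell$ vanishes on constants.

Let $w_n=\ph\,(1+\psi_n/2)^{1/q}$. By \eqref{H}, \eqref{equiv} and \eqref{res},
$$
H(w_n)\le CQ_n,\qquad\intO aw_n^q\,dx=\tfrac12\ell(\psi_n).
$$
As $\|\nabla w_n\|_p\asymp1$ and $H(w_n)\to0$, we have $c_n:=(\intO mw_n^p\,dx)^{1/p}\asymp1$ for large $n$. The positive functions $w_n/c_n$ form a minimizing sequence for $\lambda_1$. Hence they converge to $\ph$ and belong to $S$ for large $n$. With $s_n=Q_n^{-1/(p-1)}\to\infty$, we obtain
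$$
j_-(c_ns_n)\le J(-s_nw_n)\le Cs_n^pQ_n-cn\,s_n^qQ_n^\theta+Cs_n=(2C-cn)s_n\to-\infty.
$$
Lemma~\ref{lem:j}\,(ii) provides the required negative solutions. Since $\eta\neq0$ is arbitrary, the MP fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MP}]
Assertion (i) and the sufficiency in (iii) follow from Theorem~\ref{thm:MP}, Lemma~\ref{lem:I} and \eqref{thresholds}. The necessity in (iii) is contained in (ii).

To prove (ii), it is enough to find $\psi\in C_0^\infty(\Omega)$ with $\ell(\psi)\ne0$ and $Q(s\psi)=O(s^2)$ as $s\to0$. Indeed, \hI{\theta} then fails for every $\theta>1/2$. If $p\ge2$, any $\psi$ with $\ell(\psi)\ne0$ will do. Let $p<2$ and $m\ne0$ a.e. The field $V=\sA(\nabla\ph)$ belongs to $W^{1,1}_{\rm loc}$. This is clear for $N=1$, while for $N\ge2$ the inclusion $\Delta_p\ph\in L^2(\Omega)$ implies $V\in W^{1,2}_{\rm loc}$ by \cite[Theorem~2.1]{CM}. Hence $\lambda_1m\ph^{p-1}=-\operatorname{div}V=0$ a.e.\ on $\{V=0\}$, so this set has measure zero. We can therefore choose $\psi$ with $\ell(\psi)\ne0$ and with compact support in the open set $\{\nabla\ph\ne0\}$. For this choice, $Q(s\psi)=O(s^2)$.

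Finally, let $q>q_*(p)$. If $q>(p+1)/2$, take $m\equiv1$ and use (ii). Otherwise $2-1/p<q\le(p+1)/2$, which forces $p>2$. After a translation, Lemma~\ref{lem:real} gives a weight with $\ph=1$ in $B_R$. Take a nonzero $a\in C_0^\infty(B_R)$ with zero mean. Then \eqref{res} holds, $\ell(sa)=s\|a\|_2^2$ and $Q(sa)=s^p\|\nabla a\|_p^p$ for $s>0$. Thus \hI{\theta} fails for all $\theta>1/p$, and we conclude by Theorem~\ref{thm:MP}.
\end{proof}

\section{Failure of the AMP. Proof of Theorem~\ref{thm:sharp}}\label{sec:counter}

Let $2-1/p<q<q^*(p)$. As seen in the proof of Theorem~\ref{thm:AMP}, this implies $p>2$. We construct an eigenfunction whose slope takes rapidly decreasing constant values on a sequence of spherical shells. Each shell dominates the energy at its own amplitude $t_k$, and the failure of \eqref{Pic} makes $j_+$ increase there.

\subsection{One shell}

Let $p'=p/(p-1)\in(1,2)$ and
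$$
G(\tau)=\frac{|1+\tau|^{p'}-1}{p'}-\tau,\qquad\tau\in\R.
$$
Then $G\in C^1(\R)$, $G'(0)=0$, and
\begin{equation}\label{Gbound}
0\le G(\tau)\le C\min\{\tau^2,|\tau|^{p'}\}.
\end{equation}
Let $X=\xi\e$ with $\xi>0$ and $|\e|=1$. Young's inequality for the product $(1+\tau)\xi^{p-1}\e\cdot(X+D)$ gives, for all $D\in\R^N$,
\begin{equation}\label{dual}
\frac1p\,\sB(X+D,X)-\tau\xi^{p-1}\e\cdot D\ge-\xi^pG(\tau),\qquad\text{with equality for }D=\xi G'(\tau)\e.
\end{equation}

Since $q<q^*(p)$, there is $s_0>0$ with $\Pi(s_0)<0$. For $\tau_0=-1-s_0^{p-1}$ we have
$$
pG(\tau_0)=(p-1)s_0^p+ps_0^{p-1}+1,\qquad\tau_0G'(\tau_0)=(1+s_0^{p-1})(1+s_0).
$$
Therefore
$$
\frac{d}{ds}\Big|_{s=1}s^pG(s^{q-p}\tau_0)=pG(\tau_0)-(p-q)\tau_0G'(\tau_0)=\Pi(s_0)<0.
$$
Fix $T>1$ with $T^pG(T^{q-p}\tau_0)<G(\tau_0)$. Approximating the constant $\tau_0$ boundedly and pointwise on $(1,2)$, we find $\chi\in C_0^\infty((1,2))$ such that
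\begin{equation}\label{Gamma}
\Gamma(T)<\Gamma(1),\qquad\text{where}\quad\Gamma(s):=s^p\int_{\{1<|y|<2\}}G\big(s^{q-p}\chi(|y|)\big)\,dy.
\end{equation}

\subsection{Construction of the weights}

We may assume that $\overline{B_R}\subset\Omega$. Put $\e=-x/|x|$, $r_k=4^{-k}R$, and
$$
\Sigma_k=\{r_k<|x|<2r_k\},\qquad k\ge1.
$$
Let $h$ be a smooth nonincreasing function on $(0,R]$ such that $h(R)=0$ and $h=k^4$ on $[r_k,2r_k]$. On the intervals $[2r_k,r_{k-1}]$ we define it by rescaling one fixed smooth step function. Then $h\ge(k-1)^4$ and $|h^{(i)}|\le C_ik^44^{ik}$ on $[r_k,r_{k-1}]$. Hence every positive power of $\xi:=\exp(-h)$ is smooth on $[0,R]$ and vanishes to infinite order at $0$. In particular,
$$
\ph_0(x)=1+\int_{|x|}^R\xi(r)\,dr
$$
is smooth in $\overline{B_R}$. Let $m$ be the weight given by Lemma~\ref{lem:real}.

When $\Omega$ is a ball, we extend $\ph_0$ differently. The function
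$$
m_0:=-\ph_0^{1-p}\Delta_p\ph_0=\ph_0^{1-p}\,r^{1-N}\big(r^{N-1}\xi^{p-1}\big)',\qquad r=|x|\le R,
$$
is smooth and nonnegative, and it is positive for $r>0$ if $N\ge2$. Extend it to a smooth radial function on $\R^N$ which is positive for $r>R$ and equals $1$ for $r\ge2R$. Continue $\ph_0$ as a decreasing radial solution of $-\Delta_p\ph_0=m_0\ph_0^{p-1}$. This solution reaches zero at a finite radius. Otherwise, the Picone inequality \cite{AH} would give $\|w\|_p\le\|\nabla w\|_p$ for all $w\in C_0^\infty(\R^N\setminus\overline{B_{2R}})$, which is false by scaling. Thus $\ph_0$ is a first eigenfunction in some ball, and it remains to dilate and normalize.

In both constructions, for some $R,c_0>0$, the eigenfunction $\ph$ is smooth and radial in $B_R$, and
\begin{equation}\label{slopes}
\nabla\ph=\xi_k\e\ \text{ in }\Sigma_k,\qquad\xi_k=c_0\exp(-k^4).
\end{equation}
Nothing else about $m$ will be used. Now set
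$$
b_k=\exp(-k^2),\qquad\chi_k(x)=\chi(|x|/r_k),\qquad F=\sum_{k\ge1}b_k\chi_k\e,\qquad a=-\ph^{-q}\operatorname{div}(\ph F).
$$
Since $b_k$ decays faster than any power of $r_k$, both $F$ and $a$ are smooth and compactly supported in $B_R$. As $\ph F$ is a nonzero radial field with compact support, $a\not\equiv0$. Moreover,
$$
\ell(\psi)=\intO F\cdot\ph\nabla\psi\,dx,
$$
so \eqref{res} holds.

\subsection{Oscillation of the reduced energy}

Fix $\eta>0$ and $f$ satisfying \hF. By \eqref{H}, for $t>0$ and $z\in\Z$ with $\inf z>0$,
\begin{equation}\label{J}
J(t\ph z)=\intO(tz)^p\Big(\frac1p\,\sB(X+D,X)-\eta(tz)^{q-p}F\cdot D\Big)dx-t\intO f\ph z\,dx.
\end{equation}
Define $t_k$ and $L_k$ by
$$
\eta\,t_k^{q-p}b_k=\xi_k^{p-1},\qquad L_k=t_k^p\xi_k^pr_k^N.
$$
Then $t_k\to\infty$. The assumption $q>2-1/p$ means that $(p-1)^2>p(p-q)$. Therefore
\begin{equation}\label{source}
\frac{t_k}{L_k}=(\eta b_k)^{-\frac{p-1}{p-q}}\,r_k^{-N}\,\xi_k^{\frac{(p-1)^2}{p-q}-p}\to0.
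\end{equation}

\emph{Upper bound for $j_+(t_k)$.}
Let $w_k\in C^1(\Omega)$ be the radial function which vanishes for $|x|\ge2r_k$ and satisfies $\ph\nabla w_k=\xi_kG'(\chi_k)\e$. Its gradient is supported in $\Sigma_k$, and $\|w_k\|_\infty\le C\xi_kr_k\to0$. Hence there are constants $c_k\to1$ such that $z=c_k\exp(w_k)$ satisfies $\ph z\in S$ for large $k$.

For this $z$ and $t=t_k$, the first integral in \eqref{J} equals
$$
t_k^p\int_{\Sigma_k}\Big(\frac{z^p}p\,\sB(X+D,X)-z^q\chi_k\xi_k^{p-1}\e\cdot D\Big)dx,\qquad D=\xi_kG'(\chi_k)\e.
$$
Both terms of the integrand are $O(\xi_k^p)$, and $z\to1$ uniformly. The equality case of \eqref{dual} and \eqref{source} now give
\begin{equation}\label{upper}
j_+(t_k)\le-(\Gamma(1)+o(1))L_k.
\end{equation}

\emph{Lower bound for $j_+(Tt_k)$.}
By Lemma~\ref{lem:j} and \eqref{zconv}, a minimizer for $j_+(Tt_k)$ has the form $\ph z$ with $\|z-1\|_\Z\to0$ as $k\to\infty$. Outside the shells, $F=0$ and the first integrand in \eqref{J} is nonnegative. In $\Sigma_i$ we apply \eqref{dual} pointwise with
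$$
\tau=(Tz)^{q-p}\rho_{ik}\chi_i,\qquad\rho_{ik}=\frac{b_i}{b_k}\Big(\frac{\xi_k}{\xi_i}\Big)^{p-1}.
$$
This yields
$$
j_+(Tt_k)\ge-\sum_{i\ge1}I_{ik}-Ct_k,\qquad
I_{ik}:=t_k^p\xi_i^p\int_{\Sigma_i}(Tz)^p\,G\big((Tz)^{q-p}\rho_{ik}\chi_i\big)\,dx.
$$
Since $\rho_{kk}=1$, we have $I_{kk}=(\Gamma(T)+o(1))L_k$. For $i<k$ we use the quadratic bound in \eqref{Gbound}:
$$
\frac1{L_k}\sum_{i<k}I_{ik}\le C\sum_{i<k}\Big(\frac{r_i}{r_k}\Big)^N\Big(\frac{b_i}{b_k}\Big)^2\Big(\frac{\xi_k}{\xi_i}\Big)^{p-2}
\le C\,4^{kN}\exp\big(2k^2-(p-2)k^3\big)\to0.
$$
For $i>k$ we use the other bound in \eqref{Gbound}:
$$
\frac1{L_k}\sum_{i>k}I_{ik}\le C\sum_{i>k}\Big(\frac{r_i}{r_k}\Big)^N\Big(\frac{b_i}{b_k}\Big)^{p'}\le C\Big(\frac{b_{k+1}}{b_k}\Big)^{p'}\to0.
$$
Together with \eqref{source}, these estimates show that
\begin{equation}\label{lower}
j_+(Tt_k)\ge-(\Gamma(T)+o(1))L_k.
\end{equation}

By \eqref{Gamma}, \eqref{upper} and \eqref{lower}, we have $j_+(t_k)<j_+(Tt_k)$ for all large $k$. Since $T>1$ and $t_k\to\infty$, Lemma~\ref{lem:j}\,(i) provides positive solutions of \eqref{P} along a sequence $\lambda_n\searrow\lambda_1$. The weights $m$ and $a$ do not depend on $\eta$ or $f$, so Theorem~\ref{thm:sharp} is proved. \qed

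\appendix
\section{Boundary point lemma}\label{sec:hopf}

For linear equations, boundary point lemmas with unbounded coefficients are known, see, e.g., \cite{RSS}. We use the classical device of perturbing a radial barrier at a small scale, cf.\ \cite{FG}. The only regularity input is \cite[Proposition~A.3]{BT}: in a domain satisfying \hO, if $g$ ranges over a bounded subset of $L^\gamma$ with $\gamma>N$, then the solutions of $-\Delta_pu=g$ with zero boundary values are bounded in $C^{1,\beta}$ up to the boundary, for some $\beta\in(0,1)$.

\begin{proposition}\label{prop:hopf}
The assumptions \hO{} and \hM{} imply \eqref{Hopf}.
\end{proposition}

\begin{proof}
Fix $x_0\in\partial\Omega$ and let $\nu_0=\nu(x_0)$. For small $r>0$, the ball of radius $r$ centered at $y_r=x_0-r\nu_0$ lies in $\Omega$. For $x\in B_1$, put
$$
\ph_r(x)=\ph(y_r+rx),\qquad W_r(x)=\lambda_1r^p|m(y_r+rx)|.
$$
Then $-\Delta_p\ph_r+W_r\ph_r^{p-1}\ge0$ in $B_1$, and $\|W_r\|_{L^\gamma(B_1)}\le Cr^{p-N/\gamma}\to0$ as $r\to0$.

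Let $h_0\in\W(B_1)$ solve $-\Delta_ph_0=b\,\mathbf 1_{B_{1/2}}$, where $b>0$ is chosen so that $\max h_0=1/2$. This function is radial and positive, and its radial derivative on $\partial B_1$ is negative. Let $h_r\in\W(B_1)$ solve
$$
-\Delta_ph_r=b\,\mathbf 1_{B_{1/2}}-W_r.
$$
The quoted estimate, the Arzel\`a--Ascoli theorem and the uniqueness of $h_0$ give $h_r\to h_0$ in $C^1(\overline{B_1})$. Fix $r$ so small that $0<h_r\le1$ in $B_1$ and the radial derivative of $h_r$ on $\partial B_1$ is negative. Then
$$
-\Delta_ph_r+W_rh_r^{p-1}\le0\quad\text{in }B_1\setminus\overline{B_{1/2}}.
$$
Choose $c>0$ with $ch_r<\ph_r$ on $\overline{B_{1/2}}$. We test the inequalities for $ch_r$ and $\ph_r$ with $(ch_r-\ph_r)_+$ and subtract them. Since $W_r\ge0$ and $\sA$ is strictly monotone, it follows that $ch_r\le\ph_r$ in $B_1$. Both functions vanish at $\nu_0\in\partial B_1$, and hence
$$
r\,\nabla\ph(x_0)\cdot\nu_0\le c\,\nabla h_r(\nu_0)\cdot\nu_0<0.
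$$
This proves \eqref{Hopf}.
\end{proof}

\end{document}
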